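\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{center}
{\Large\textbf{On the edge-transitive Nest graphs of girth 3}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule

\begin{abstract}
A \emph{Nest graph} is a regular graph of valence $6$ having an automorphism with two orbits of equal length, one of which induces a cycle. Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c determined the edge-transitive Nest graphs of girth $3$ and decided which of them are half-arc-transitive. We give a shorter proof of their theorem, which uses no computer and no classification result. In the hardest case each edge lies on one $3$-cycle. Here we pass to the cubic incidence graph of vertices and $3$-cycles, where a single configuration of paths shows that the images of the defining cycle partition the edges of the Nest graph. Both infinite families then come from one calculation with a cube root of unity.
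\end{abstract}

\hrule

\section{Introduction}
\label{sec:intro}

Edge-transitive graphs are too numerous to be listed, so classification theorems about them require some further hypothesis. A fruitful one is the presence of a semiregular automorphism with few orbits. One orbit gives the circulants, whose arc-transitive members were described by Kov\'acs~\cite{Kov04} and Li~\cite{Li05}. Two orbits give the \emph{bicirculants}. The bicirculants in which one of the two orbits induces a cycle have received particular attention. In valences $3$, $4$ and $5$ they are the generalized Petersen graphs, the Rose window graphs and the Taba\v cjn graphs, and their edge-transitive members are known from~\cite{FGW71}, \cite{KKM10} and~\cite{AHKOS15}.

In valence $6$ these graphs are called \emph{Nest graphs}. Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c~\cite{JMSV19} classified the edge-transitive ones of girth $3$ (Theorem~\ref{the:main} below). There are six sporadic graphs, an infinite family of arc-transitive graphs, and an infinite family of half-arc-transitive graphs; the last also occurs in the work of Zhou and Zhang~\cite{ZZ17}. Later Kov\'acs and Ruff~\cite{KR22} and Kov\'acs~\cite{Kov22,Kov23} treated Nest graphs of arbitrary girth. Their approach rests on the classification of primitive groups containing a cyclic subgroup with two orbits, and on computer calculations for small orders.

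The proof in~\cite{JMSV19} is elementary but long. It is divided according to the number $\lambda$ of $3$-cycles through an edge, and most of it concerns $\lambda=1$. For that case the authors determine all graphs with $4$-cycles, count the $5$-cycles, prove that the arc stabilizers of the remaining graphs are trivial, exclude arc-transitivity, and finally compute an automorphism of order $3$.

Our purpose is to give a simpler proof of the whole theorem. It has two ingredients. First, if the automorphism group preserves a certain decomposition of the edge set into cycles, then rotations about two vertices determine the parameters (Lemma~\ref{le:lines}). This produces both infinite families. Second, for $\lambda=1$ the decomposition is always preserved. To see this we use the incidence graph of vertices and $3$-cycles, which turns out to be vertex-transitive, and show that one $4$-path in it lies in a configuration in which another cannot lie (Lemma~\ref{le:braced}). This takes eight short cases, the last of which ends with a count of $8$-cycles in a one-parameter family. We need no count of $5$-cycles and no bound on vertex stabilizers.

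Several ideas are borrowed. From~\cite{JMSV19} we keep the division by $\lambda$ and the use of canonical closed walks for $\lambda=2$. The automorphism in Lemma~\ref{le:family} merges two automorphisms found there, and our configuration is assembled from the $5$-cycles called generic there. Counting $8$-cycles by their number of spokes goes back to~\cite{FGW71}. The passage between half-arc-transitive graphs and incidence graphs of configurations is standard; see~\cite{MP99}. Our incidence graphs are cubic symmetric tetracirculants, a class studied by Frelih and Kutnar~\cite{FK13}. None of these results is assumed below.

\section{Notation and definitions}
\label{sec:notation}

Graphs are finite and simple, automorphisms act on the right, and $\sim$ denotes adjacency. An \emph{$\ell$-path} has $\ell$ edges and is identified with its reverse. A walk is \emph{reduced} if it never returns at once along the edge just used. The \emph{link} of a vertex is the subgraph induced on its neighbors. Equations between subscripts or parameters are read in the ring $\ZZ_n$ or $\ZZ_{2n}$ to which these belong.

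A graph $\G$ is \emph{vertex-}, \emph{edge-} or \emph{arc-transitive} if $\Aut(\G)$ is transitive on its vertices, edges or arcs. It is \emph{half-arc-transitive} if it has the first two properties but not the third. An edge-transitive graph is arc-transitive exactly when some automorphism reverses an edge.

\section{The Nest graphs}
\label{sec:nest}

\begin{construction}
Let $n\ge4$, let $S=\{0,a,b,c\}$ be a set of four elements of $\ZZ_n$, and let $k\in\ZZ_n$ with $2k\ne0$. The \emph{Nest graph} $\N(n;a,b,c;k)$ has vertices $u_i,v_i$ for $i\in\ZZ_n$. Its edges are the \emph{rim edges} $u_iu_{i+1}$, the \emph{hub edges} $v_iv_{i+k}$, and the \emph{$s$-spokes} $u_iv_{i+s}$ for $s\in S$.
\end{construction}

The graph depends only on $n$, $S$ and $\pm k$. Replacing $S$ by $-S$, or by a translate containing $0$, gives an isomorphic graph. Adding $1$ to all subscripts is an automorphism $\rho$. An edge-transitive Nest graph is vertex-transitive, because some automorphism takes a rim edge to a spoke. If $S=s-S$ for some $s$, then $u_i\mapsto u_{1-i}$, $v_i\mapsto v_{1+s-i}$ is an automorphism reversing $u_0u_1$. Hence
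\begin{equation}
\label{eq:sym}
\text{an edge-transitive Nest graph with $S=s-S$ is arc-transitive.}
\end{equation}

The next lemma constructs both infinite families.

\begin{lemma}
\label{le:family}
Let $\G=\N(n;1,b,c;k)$, where $n$ is even and $k=c-b$. There is an integer $\omega$ with
\begin{equation}
\label{eq:omega}
b-1=2\omega,\qquad -c=2\omega^2,\qquad 2=2\omega^3,\qquad 2k=2
\end{equation}
if and only if one of the following holds:
\begin{itemize}\itemsep=0pt
\item[(a)] $k=1$, and $b=2\omega+1$ for an integer $\omega$ such that $n$ divides $2(\omega^2+\omega+1)$;
\item[(b)] $n=2m$ and $k=m+1$, where $m\equiv2\pmod4$, $b\equiv3\pmod4$ and $m$ divides $b^2+3$.
\end{itemize}
In these cases $\G$ is edge-transitive.
\end{lemma}

\begin{proof}
Each of the conditions implies $2k=2$ and $b=2\omega+1$ for some $\omega$, so assume this. Put $q=\omega^2+\omega+1$, an odd integer. The two middle equations in~\eqref{eq:omega} become $2q=1-k$ and $2q(\omega-1)=0$. For $k=1$ this is (a). Otherwise $n=2m$ and $k=m+1$, and the equations say that $m$ is even, $q$ is an odd multiple of $m/2$, and $\omega$ is odd. As $4q=b^2+3$, this is (b).

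Now assume~\eqref{eq:omega}. Put $(a_0,a_1,a_2)=(2,b-1,-c)$, so that $\omega a_t=a_{t+1}$ for $t\in\ZZ_3$. The vertices of $\G$ are
\[
u_j,\qquad y^0_j=u_{1+j},\qquad y^1_j=v_{b+j},\qquad y^2_j=v_j\qquad(j\in2\ZZ_n).
\]
In this notation the edges are given, for $t\in\ZZ_3$, by
\[
u_j\sim y^t_j,\ y^t_{j-a_t}\qquad\text{and}\qquad
y^t_j\sim y^{t+1}_{j-a_{t+1}},\ y^{t+1}_{j-a_{t+1}-a_{t+2}}.
\]
Indeed, the first rule lists the six neighbors of $u_j$. The second reads $u_{1+j}\sim v_{1+j},v_{1+j+c}$ for $t=0$, reads $v_{b+j}\sim v_{b+j+k},v_{b+j-k}$ for $t=1$ (as $k-2=-k$), and reads $v_j\sim u_{j-1},u_{j-b}$ for $t=2$.

It follows that the permutation $u_j\mapsto u_{\omega j}$, $y^t_j\mapsto y^{t+1}_{\omega j}$ is an automorphism. It fixes $u_0$, has the cycles $(u_1\,v_b\,v_0)$ and $(u_{-1}\,v_1\,v_c)$, and takes hub edges to spokes. Together with $\rho$ it therefore generates an edge-transitive group.
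\end{proof}

\begin{lemma}
\label{le:sporadic}
The graphs $\N(4;1,2,3;1)$, $\N(5;1,2,3;2)$, $\N(8;1,3,4;3)$, $\N(10;1,3,4;3)$ and $\N(8;1,2,5;3)$ are arc-transitive.
\end{lemma}

\begin{proof}
The first is $K_{2,2,2,2}$. The correspondence $u_i\leftrightarrow\{i,i+1\}$, $v_i\leftrightarrow\{i-b,i\}$ shows that
\begin{equation}
\label{eq:line}
\text{$\N(n;1,b,b+1;b)$ is the line graph of $\mathrm{Cay}(\ZZ_n,\{\pm1,\pm b\})$.}
\end{equation}
So the next three are the line graphs of the $2$-arc-transitive graphs $K_5$, $K_{4,4}$ and $K_{5,5}-5K_2$.

For the last, label the vertices of the Shrikhande graph $\mathrm{Cay}(\ZZ_4^2,\{\pm(1,0),\pm(0,1),\pm(1,-1)\})$ by
\[
u_{2t}=(t,t),\quad u_{2t+1}=(t+1,t),\quad v_{2t}=(t-1,t),\quad v_{2t+1}=(t+1,t-1).
\]
Its automorphism $(x,y)\mapsto(y+1,x)$ acts as $\rho$, the neighbors of $u_0$ are $u_{\pm1},v_0,v_1,v_2,v_5$, and $v_0\sim v_3$. Thus it is $\N(8;1,2,5;3)$. The automorphism $(x,y)\mapsto(-y,x+y)$ permutes the six neighbors of $u_0$ cyclically.
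\end{proof}

We can now state the classification. The next section is devoted to its proof.

\begin{theorem}[\cite{JMSV19}]
\label{the:main}
Up to isomorphism, the edge-transitive Nest graphs of girth $3$ are exactly the following:
\begin{itemize}\itemsep=0pt
\item[(i)] $\N(4;1,2,3;1)$, $\N(5;1,2,3;2)$, $\N(8;1,2,5;3)$, $\N(8;1,3,4;3)$, $\N(10;1,3,4;3)$ and $\N(12;1,3,10;5)$;
\item[(ii)] $\N(n;1,2m+1,2m+2;1)$, for $m\ge1$ and even $n\ge4m+2$ dividing $2(m^2+m+1)$;
\item[(iii)] $\N(2m;1,b,b+m+1;m-1)$, for $b=4b_0-1$ with $b_0>1$, and $m\equiv2\pmod4$ dividing $b^2+3$ with $b<2m$.
\end{itemize}
The graphs in (i) and (ii) are arc-transitive, and those in (iii) are half-arc-transitive.
\end{theorem}

\section{Edge-transitive Nest graphs of girth $3$}
\label{sec:girth3}

From now on $\G=\N(n;a,b,c;k)$ is edge-transitive of girth $3$. Every edge lies on the same number $\lambda\ge1$ of $3$-cycles, so every link is regular of valence $\lambda$. In the link of $u_0$ the adjacencies are
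\begin{equation}
\label{eq:link}
u_1\sim v_s\iff s-1\in S,\qquad u_{-1}\sim v_s\iff s+1\in S,\qquad v_s\sim v_{s'}\iff s-s'=\pm k.
\end{equation}
In particular, $\lambda$ is the number of $s\in S$ with $s+1\in S$.

\begin{lemma}
\label{le:large}
If $\lambda\ge3$, then $\G$ is isomorphic to $\N(4;1,2,3;1)$ or $\N(5;1,2,3;2)$.
\end{lemma}

\begin{proof}
We may take $S=\{0,1,2,3\}$. If $n=4$, then $k=\pm1$. If $n\ge5$, then $\lambda=3$ and $v_0\not\sim u_1$, so $v_k$ and $v_{-k}$ both lie in the link of $u_0$. Thus two of $1,2,3$ have sum $0$, giving $n=5$ and $k=\pm2$.
\end{proof}

The cases $\lambda=2$ and $\lambda=1$ will end with the same argument, which we give first. Suppose $\G=\N(n;1,b,c;k)$ with $k=c-b$. Split its edges into four regular subgraphs of valence $2$: the rim edges, the hub edges, the $1$- and $b$-spokes, and the $0$- and $c$-spokes. We call the cycles of these subgraphs \emph{lines}. Each edge is on one line and each vertex is on three.

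\begin{lemma}
\label{le:lines}
Let $\G=\N(n;1,b,c;k)$ with $k=c-b$, and suppose that either $\lambda=1$, or $\lambda=2$ and $k=1$. If $\Aut(\G)$ permutes the lines, then $n$ is even and~\eqref{eq:omega} holds for some integer $\omega$.
\end{lemma}

\begin{proof}
The group $\Aut(\G)$ is transitive on the lines, so all of them have length $n$. Hence $n$ is even and each of $b-1$ and $c$ generates $2\ZZ_n$. Write $b-1=2\omega$.

Since $\langle\rho\rangle$ is transitive on the vertices of the rim, the stabilizer of any vertex $x$ is transitive on the three lines through $x$. So it contains an element of $3$-power order permuting them cyclically. Add to the link of $x$ three edges, each joining the two neighbors of $x$ on a line. The result is invariant under the stabilizer of $x$. For $\lambda=1$ it is a $6$-cycle and for $\lambda=2$ it is $K_{3,3}$. In both cases one of its two parts is
\[
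\{u_1,v_b,v_0\}\ \text{ for }x=u_0,\qquad\qquad\{v_k,u_{-1},u_{-c}\}\ \text{ for }x=v_0.
\]
An element of odd order preserves the parts. So there are automorphisms $\theta$ and $\theta'$ such that $\theta$ fixes $u_0$ and has the cycle $(u_1\,v_b\,v_0)$, while $\theta'$ fixes $v_0$ and has the cycle $(v_k\,u_{-1}\,u_{-c})$.

Walk $2t$ steps from $x$ along a line, in each of the three directions just listed. We find that
\[
\theta\colon\ u_{2t}\mapsto u_{t(b-1)}\mapsto u_{-tc}\mapsto u_{2t},\qquad\qquad
\theta'\colon\ v_{2tk}\mapsto v_{t(b-1)}\mapsto v_{-tc}\mapsto v_{2tk}.
\]
The first arrow for $\theta$ says that $u_j\theta=u_{\omega j}$ for all $j\in2\ZZ_n$. The other two then give $-c=2\omega^2$ and $2=2\omega^3$. The second arrow for $\theta'$ now says that $v_j\theta'=v_{\omega j}$ for all $j\in2\ZZ_n$, and the third gives $2k=-\omega c=2$.
\end{proof}

\subsection{The case $\lambda=2$}

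Here the links are all $6$-cycles or all pairs of $3$-cycles. In the former case, call a walk \emph{straight} if the vertices before and after each of its vertices $x$ are opposite in the link of $x$. Each arc then lies on a unique closed straight walk, and by edge-transitivity these walks all have the same minimal period.

\begin{proposition}
\label{pro:two}
If $\lambda=2$, then $\G$ is isomorphic to $\N(8;1,2,5;3)$, $\N(8;1,3,4;3)$, $\N(10;1,3,4;3)$, or a graph in Theorem~\ref{the:main}(ii).
\end{proposition}

\begin{proof}
We have $n\ge6$, and we may assume that $S=\{0,1,2,c\}$ or $S=\{0,1,b,b+1\}$. For the second form, \eqref{eq:link} shows that the hub edges in the link of $u_0$ form a perfect matching on $\{v_0,v_1,v_b,v_{b+1}\}$. Its three possibilities are Cases 2--4.

\smallskip\noindent
Case 1: $S=\{0,1,2,c\}$.\\
In the link of $u_0$, the vertex $v_1$ is adjacent to both of $u_{\pm1}$ and $v_c$ to neither. So $\{c+k,c-k\}=\{0,2\}$, whence $n=2m$, $c=m+1$ and $k=\pm(m-1)$. The links of $u_0$ and $v_0$ are the cycles
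\[
(u_1,v_1,u_{-1},v_0,v_{m+1},v_2)\quad\text{and}\quad(u_0,u_{-1},u_{-2},v_{m-1},u_{m-1},v_{m+1}).
\]
Thus $(u_0,v_1,u_m,v_{m+1})$ is a straight $4$-cycle. The straight walk $(v_0,u_0,u_1,v_3)$ must then close up to a $4$-cycle as well. So $3=\pm(m-1)$, which gives $m=4$ and $\G=\N(8;1,2,5;3)$.

\smallskip\noindent
Case 2: $S=\{0,1,b,b+1\}$, $v_0\sim v_{b+1}$ and $v_1\sim v_b$.\\
Then $b+1=-(b-1)$, so $n=2m$, $b=m$ and $k=\pm(m+1)$. The links of $u_0$ and $v_0$ are
\[
(u_1,v_1,v_m,u_{-1},v_0,v_{m+1})\quad\text{and}\quad(u_0,u_{-1},v_{m-1},u_{m-1},u_m,v_{m+1}).
\]
The rim is straight and has period $n$, but the straight walk $(u_0,v_1,u_{m+1},v_2,u_2,v_3,\dots)$ has period $2n$. This is a contradiction.

\smallskip\noindent
Case 3: $S=\{0,1,b,b+1\}$ and $k=\pm b$.\\
By~\eqref{eq:line}, $\G$ is the line graph of $Y=\mathrm{Cay}(\ZZ_n,\{\pm1,\pm b\})$. The $4$-cliques of $\G$ correspond to the vertices of $Y$, so $\Aut(\G)$ acts on $Y$, transitively on its $2$-paths. Hence the ends of a $2$-path of $Y$ have a constant number $\mu$ of common neighbors. The pair $0,b+1$ shows that $\mu\ge2$. The pair $0,2$ then shows that $b=\pm3$ or $2b=\pm2$.

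If $b\ne\pm3$, then $b=n/2\pm1$. The pair $0,2$ gives $\mu=2$ while the pair $0,n/2$ gives $\mu=4$, which is absurd. So $b=\pm3$, and after translating $S$ we may take $b=3$. Note that $n\ne6$, as $2k\ne0$. The pair $0,2$ now gives $\mu\ge3$, so $0$ and $6$ have a common neighbor other than $\pm3$. Thus $5$ or $7$ lies in $\{\pm1,\pm3\}$, and $n\in\{8,10\}$.

\smallskip\noindent
Case 4: $S=\{0,1,b,c\}$ with $c=b+1$, and $k=\pm1$.\\
Take $k=1$. The links of $u_0$ and $v_0$ are
\[
(u_1,v_1,v_0,u_{-1},v_b,v_c)\quad\text{and}\quad(v_1,u_0,u_{-1},v_{-1},u_{-c},u_{-b}).
\]
So the closed straight walks are the lines, and $\Aut(\G)$ permutes them. By Lemma~\ref{le:lines}, condition (a) of Lemma~\ref{le:family} holds. Replacing $\omega$ by $-1-\omega$ preserves $\omega^2+\omega+1$ and replaces $S$ by $1-S$. We may therefore assume that $3\le2\omega+1\le n/2$, which is (ii) with $m=\omega$.
\end{proof}

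\subsection{The case $\lambda=1$}

Now we may take $S=\{0,1,b,c\}$. By~\eqref{eq:link} we have $v_b\sim v_c$, so we may also take $k=c-b$. We remain free to interchange $b$ and $c$, changing the sign of $k$.

Let $X$ be the incidence graph of the vertices and the $3$-cycles of $\G$. Label its vertices by
\[
w_{2i}=u_i,\qquad w_{2i+1}=\{u_i,u_{i+1},v_{i+1}\},\qquad z_{2i-1}=v_i,\qquad z_{2i}=\{u_i,v_{i+b},v_{i+c}\},
\]
with subscripts of $w$ and $z$ in $\ZZ_{2n}$. Put $\alpha=2b-1$ and $\beta=2c-1$. Then $X$ is a cubic bipartite graph with the following edges:
\begin{itemize}\itemsep=0pt
\item the \emph{outer edges} $w_jw_{j+1}$, called even or odd according to $j$, which form a cycle $C$;
\item the \emph{spokes} $w_jz_j$;
\item the \emph{inner edges} $z_jz_{j+\alpha}$ and $z_jz_{j+\beta}$ for even $j$, called $\alpha$-edges and $\beta$-edges.
\end{itemize}
We also call the $w_j$ outer vertices and the $z_j$ inner vertices.

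The automorphism $\rho$ adds $2$ to all subscripts. The point of passing to $X$ is that the map $\sigma$ given by $w_j\mapsto w_{1-j}$, $z_j\mapsto z_{1-j}$ is an automorphism too. It interchanges the vertices and the $3$-cycles of $\G$. The edges of $\G$ correspond to the $2$-paths of $X$ centered at $3$-cycles. So $G=\Aut(X)$ is transitive on all $2$-paths, and hence on vertices and on edges. The subgroup $D=\langle\rho,\sigma\rangle$ is transitive on the outer vertices and preserves each of the five kinds of edges.

A $4$-cycle or a $6$-cycle in $X$ would put an edge of $\G$ on two $3$-cycles, so $X$ has girth at least $8$. It therefore has at least $2(1+2+4+8)$ vertices, that is, $n\ge8$. The absence of short cycles with two spokes gives
\begin{equation}
\label{eq:girth}
\gamma\ne\pm1,\pm3,\qquad\gamma-\gamma'\ne\pm2,\qquad2\gamma-\gamma'\ne\pm1\qquad\text{whenever }\{\gamma,\gamma'\}=\{\alpha,\beta\}.
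\end{equation}
If $\gamma-\gamma'=6$, then~\eqref{eq:girth} forbids for $\gamma'$ the eleven consecutive odd values $-13,-11,\dots,7$. Consequently,
\begin{equation}
\label{eq:six}
\text{if }\alpha-\beta=\pm6,\text{ then }n\ge12\text{ and }\alpha,\beta\ne\pm7.
\end{equation}

Consider a reduced closed walk $(x_0,x_1,\dots,x_{11},x_0)$ in $X$, together with a $4$-path from $x_0$ to $x_6$ and a $4$-path from $x_3$ to $x_9$. Suppose that at each of these four vertices $x_i$ the path uses the edge different from $x_ix_{i\pm1}$. We then say that both $4$-paths are \emph{braced}. This property is invariant under $G$. The closed walk
\[
(z_1,\ z_{1-\alpha},\ w_{1-\alpha},\ w_{2-\alpha},\ w_{3-\alpha},\ z_{3-\alpha},\ z_3,\ z_{3-\beta},\ w_{3-\beta},\ w_{2-\beta},\ w_{1-\beta},\ z_{1-\beta},\ z_1)
\]
shows that $(z_1,w_1,w_2,w_3,z_3)$ and $(w_{2-\alpha},z_{2-\alpha},z_{2-\alpha-\beta},z_{2-\beta},w_{2-\beta})$ are braced. Translating the second path, we see that
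\begin{equation}
\label{eq:Q}
Q=(z_1,w_1,w_2,w_3,z_3)\quad\text{and}\quad Q'=(w_\alpha,z_\alpha,z_0,z_\beta,w_\beta)\quad\text{are braced.}
\end{equation}

\begin{lemma}
\label{le:braced}
The path $P=(w_0,w_1,w_2,w_3,w_4)$ is not braced.
\end{lemma}

\begin{proof}
Suppose it is. The closed walk has two \emph{halves}, reduced walks of length $6$ from $w_0$ to $w_4$. Their midpoints are the ends of the second $4$-path. Call the neighbor of a midpoint on that path its \emph{exit}. The two exits are distinct and have a common neighbor which is not one of the midpoints.

A half contains an even number of spokes, no two consecutive, so it contains none or two. If it contains none, then $w_{-6}=w_4$, contradicting $n\ge8$. So it runs along $C$ from $w_0$ to $w_{-p}$, follows $4-p-r\ge1$ inner edges from $z_{-p}$ to $z_{4+r}$, and returns along $C$ from $w_{4+r}$ to $w_4$. Call $(p,r)$ its \emph{type}. Exactly one half has $p=0$, and exactly one has $r=0$.

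Relabeling by $j\mapsto4-j$ preserves $P$ and interchanges $p$ and $r$. It also negates $\alpha$ and $\beta$, which does not affect~\eqref{eq:girth} or~\eqref{eq:six}. So we may assume that the types are either $(0,r)$ and $(p,0)$ with $1\le p\le r\le3$, or $(0,0)$ and one of $(1,1)$, $(1,2)$. Each type imposes the relation in the table below, where $(\gamma,\gamma')$ is an ordering of $(\alpha,\beta)$ depending on the half.
\[
\begin{array}{|c|l|l|l|}
\hline
\text{type}&\text{relation}&\text{midpoint}&\text{exit}\\ \hline
(0,0)&2(\gamma-\gamma')=4&z_{\gamma-\gamma'}&w_{\gamma-\gamma'}\\
(0,1)&2\gamma-\gamma'=5&z_{\gamma-\gamma'}&w_{\gamma-\gamma'}\\
(0,2)&\gamma-\gamma'=6&z_6&z_{6+\gamma}\\
(0,3)&\gamma=7&w_7&w_8\\ \hline
(1,0)&2\gamma-\gamma'=-5&z_{4+\gamma-\gamma'}&w_{4+\gamma-\gamma'}\\
(2,0)&\gamma-\gamma'=-6&z_{-2}&z_{\gamma-2}\\
(3,0)&\gamma=-7&w_{-3}&w_{-4}\\
(1,1)&\gamma-\gamma'=6&z_{5-\gamma}&w_{5-\gamma}\\
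(1,2)&\gamma=-7&z_6&z_{6+\gamma'}\\ \hline
\end{array}
\]
By symmetry we take $(\gamma,\gamma')=(\alpha,\beta)$ for the half with $p=0$. Below, $\gamma$ and $\gamma'$ refer to the other half.
\begin{enumerate}\itemsep=2pt
\item Types $(0,1)$, $(1,0)$. As $10\ne0$, the relations are $2\alpha-\beta=5$ and $2\beta-\alpha=-5$. So $\beta=-\alpha$ and $3\alpha=5$. The exits are $w_{2\alpha}$ and $w_{4-2\alpha}$, whence $4\alpha=4\pm2$. Subtracting gives $\alpha\in\{1,-3\}$, contrary to~\eqref{eq:girth}.

\item Types $(0,2)$, $(1,0)$. Here $\alpha-\beta=6$ and $\gamma\ne1$, so $\gamma=\alpha=-11$. The exits are $z_{-5}$ and $w_{10}$, and their common neighbor must be $w_{-5}$. So $2n$ divides $14$ or $16$, contrary to~\eqref{eq:six}.

\item Types $(0,2)$, $(2,0)$. Here $\alpha-\beta=6$ and $\gamma=\beta$. The common neighbor of the exits $z_{6+\alpha}$ and $z_{\beta-2}$ must be $z_{12}=z_{-8}$. So $2n$ divides $20$, contrary to~\eqref{eq:six}.

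\item Types $(0,3)$, $(1,0)$. The common neighbor must be $w_9$, so the second exit is $w_{10}$. Then $\gamma-\gamma'=6$ and $\alpha=7$, contrary to~\eqref{eq:six}.

\item Types $(0,3)$, $(2,0)$. The two relations contradict~\eqref{eq:six}.

\item Types $(0,3)$, $(3,0)$. The common neighbor must be $w_9=w_{-5}$, contrary to $n\ge8$.

\item Types $(0,0)$, $(1,1)$. The relations give $\pm12=4$, so $2n$ divides $16$, contrary to~\eqref{eq:six}.

\item Types $(0,0)$, $(1,2)$. By~\eqref{eq:girth} we have $\alpha-\beta=n+2$, so $n$ is even. The common neighbor of the exits $w_{n+2}$ and $z_{6+\gamma'}$ must be $w_{6+\gamma'}$, so $\gamma'\in\{n-3,n-5\}$. If $\alpha=-7$, then $\gamma'=n-9$, which is impossible. Hence $\beta=-7$ and $\alpha=n-5$.
\end{enumerate}

It remains to exclude $\alpha=n-5$, $\beta=-7$ with $n$ even. Here~\eqref{eq:girth} rules out $n=8$ and $n=10$, so $n\ge12$. Let $N_i$ be the number of $8$-cycles with exactly $i$ spokes. Since $4(\alpha-\beta)=8\ne0$, we have $N_0=0$. A third of the edges are spokes, so edge-transitivity gives $2N_2+4N_4=\frac83(N_2+N_4)$, that is, $N_2=2N_4$.

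A path of $q$ inner edges from $z_0$ ends at $z_d$, with $d$ as follows.
\[
\begin{array}{c|ccccc}
q&1&2&3&4&5\\ \hline
d&n-5,\ -7&\pm(n+2)&-3,\ n-9&\pm4&n-1,\ -11
\end{array}
\]
Up to $D$, an $8$-cycle with two spokes contains such a path with $d=\pm(6-q)$. This occurs only for $q=3$. So $N_2=2n$ if $n=12$, and $N_2=n$ otherwise.

An $8$-cycle with four spokes has a $\gamma_1$-edge, a $\gamma_2$-edge and two outer edges, and corresponds to an equation $\gamma_1+\gamma_2\pm1\pm1=0$. As $2\alpha=-10$, $2\beta=-14$ and $\alpha+\beta=n-12$, we get $N_4=2n$ if $n=12$, $N_4=n$ if $n=14$, and $N_4=0$ otherwise. In no case is $N_2=2N_4$.
\end{proof}

Call the images of $C$ under $G$ \emph{faces}. By Lemma~\ref{le:braced} and the action of $D$, no $4$-path on a face is braced.

\begin{lemma}
\label{le:faces}
Every $2$-path of $X$ lies on exactly one face.
\end{lemma}

\begin{proof}
We first show that the stabilizer $H$ in $G$ of the $2$-path $(w_1,w_2,w_3)$ preserves $P$. The group $H$ permutes the four $4$-paths having this $2$-path in the middle. Among them, $Q$ is the only one with no end in common with $P$. Suppose that $Pg\ne P$ for some $g\in H$. Since $Q$ is braced and $P$ is not, $Pg$ and $Qg$ are the two remaining paths. So the braced ones are exactly $Q$ and $Qg$. These have one end in common, which $H$ must fix. Thus no element of $H$ interchanges $w_1$ and $w_3$. It follows that each vertex stabilizer in $G$ induces a cyclic group of order $3$ on the neighbors. But then $g$, which fixes $w_1$, $w_2$ and $w_3$, also fixes $w_0$ and $w_4$. This is a contradiction.

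Using $D$, we conclude that if $g\in G$ maps a $2$-path of $C$ into $C$, then it maps the two adjoining $2$-paths of $C$ into $C$ as well. By induction $Cg=C$. The lemma follows, as $G$ is transitive on $2$-paths.
\end{proof}

\begin{lemma}
\label{le:permute}
After interchanging $b$ and $c$ if necessary, $\Aut(\G)$ permutes the lines of $\G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:faces}, each edge of $X$ lies on two faces. They pair the two other edges at one of its ends with the two other edges at the opposite end. At an outer edge one of the faces is $C$, so spoke is paired with spoke. At a spoke, the even and the odd outer edge are paired with the $\alpha$-edge and the $\beta$-edge in some order. Since $D$ is transitive on spokes, we may choose the notation so that even is always paired with $\alpha$.

Call an inner edge \emph{plain} if spoke is paired with spoke there, and hence inner edge with inner edge. Because of $\rho$, this depends only on whether it is an $\alpha$-edge or a $\beta$-edge. The face through $(z_\alpha,z_0,z_\beta)$ does not contain the braced path $Q'$, so at least one of the two kinds is plain.

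Consider a face other than $C$ through an even outer edge. Its edges repeat the pattern
\[
(\text{even},\ \text{spoke},\ \alpha,\ \text{spoke})\qquad\text{or}\qquad(\text{even},\ \text{spoke},\ \alpha,\ \beta,\ \alpha,\ \text{spoke}),
\]
according as the $\alpha$-edges are plain or not. The face has length $2n$, so it shares $n/2$ or $n/3$ edges with $C$, respectively. The same holds with odd and $\beta$ in place of even and $\alpha$. By edge-transitivity, the number of edges shared by the two faces through an edge is constant. Hence both kinds are plain.

The faces are therefore $C$, the cycles of inner edges, and the cycles with patterns $(\text{even},\text{spoke},\alpha,\text{spoke})$ and $(\text{odd},\text{spoke},\beta,\text{spoke})$. Reading off every second vertex, we obtain in $\G$ the rim, the cycles of hub edges, the cycles of $1$- and $b$-spokes, and the cycles of $0$- and $c$-spokes. These are the lines.
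\end{proof}

\begin{proposition}
\label{pro:one}
If $\lambda=1$, then $\G$ is isomorphic to $\N(12;1,3,10;5)$ or to a graph in Theorem~\ref{the:main}(iii).
\end{proposition}

\begin{proof}
We have $k\ne1$, since otherwise $c=b+1$ and $\lambda\ge2$. So Lemmas~\ref{le:permute} and~\ref{le:lines} give condition (b) of Lemma~\ref{le:family}, and $\G=\N(2m;1,b,b+m+1;m-1)$ with $0<b<2m$. If $b>3$, this is (iii). If $b=3$, then $m$ divides $12$, and $n\ge8$ forces $m=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Lemma~\ref{le:large} and Propositions~\ref{pro:two} and~\ref{pro:one}, every edge-transitive Nest graph of girth $3$ is in the list. Conversely, each listed graph contains the $3$-cycle $(u_0,u_1,v_1)$. Lemma~\ref{le:sporadic} deals with five of the graphs in (i). By Lemma~\ref{le:family}, the graph $\N(12;1,3,10;5)$ and the graphs in (ii) and (iii) are edge-transitive. The first has $S=1-S$, and those in (ii) have $S=2m+2-S$, so they are arc-transitive by~\eqref{eq:sym}.

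Finally, let $\G$ be as in (iii), and put $c=b+m+1$. Then $m=2r$, where $r>1$ is odd and divides $b^2+3$. The elements $0,1,c,b$ are congruent to $0,1,2,3$ modulo $4$, so $\lambda>1$ would require $c=2$, $b=c+1$ or $b=-1$. The second equation gives $m=2$, and the other two make $r$ divide $4$. Thus $\lambda=1$.

Suppose an automorphism reverses $u_0u_1$. By Lemma~\ref{le:permute} it preserves the rim, so it maps $u_i$ to $u_{1-i}$. As $v_i$ is the only common neighbor of $u_{i-1}$ and $u_i$, it maps $v_i$ to $v_{2-i}$. The image of the edge $u_0v_b$ shows that $1-b\in S$, and reduction modulo $4$ gives $1-b=c$. Hence $r$ divides $b$, and so it divides $3$. Then $m=6$ and $b\in\{7,11\}$, but neither value is divisible by $3$. So $\G$ is half-arc-transitive.
\end{proof}

\end{document}
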